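\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\vp}{\varphi_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Det}{Det}
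\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\WZ}{WZ}

\begin{document}

\title{The Morita anomaly of the modular curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lesch and Moscovici proved that the Gaussian curvature of a conformally flat
noncommutative two-torus does not change when the Laplacian is twisted by a
Heisenberg module. We determine the effect of twisting on the curvature for
every metric and in every dimension. The twisting module may be any projective
module of constant curvature or, for Diophantine parameters, any finitely
generated projective module with any Hermitian connection. The curvature
changes by the pairing of the slope of the module with an explicit bivector,
which contains no derivatives of the metric. This gives Morita invariance for
all diagonal metrics. In dimension two we obtain an exact formula for the
change of the Ray--Singer functional, in which a Wess--Zumino term appears.
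On an irrational two-torus the gradient of this functional is Morita invariant
if and only if the Laplacian is conformally flat or diagonal. In each even
dimension $n\ge4$ the invariance of the gradient fails already in the flat
conformal class.
\end{abstract}

\maketitle

\section*{Introduction}

On a noncommutative torus the scalar curvature is read off from the second
coefficient in the heat expansion of a Laplacian. Following the Gauss--Bonnet
theorem of \cite{CT}, it was computed for conformally flat two-tori in
\cite{CM,FK}, and Connes and Moscovici \cite{CM} related it to the gradient
of the Ray--Singer determinant. Lesch and Moscovici \cite{LM} then let the
Laplacian act on a Heisenberg equivalence bimodule. They found that the
curvature density only changes by a constant, so that the gradient of the
scale invariant determinant is independent of the bimodule. In this sense the
Gaussian curvature is Morita invariant.

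As further applications of their calculus they suggested the general metrics
of Rosenberg \cite{Ros} and the tori of higher dimension. Since then
Laplace--Beltrami operators have been constructed for all such metrics
\cite{HP}, the untwisted curvature has been computed for larger classes of
them (see e.g.\ \cite{GK,IM}), the twisted calculus has been developed further
\cite{LL}, and the index has been computed for conformally flat two-tori with
coefficients in a general bundle \cite{FLT}. To our knowledge Morita
invariance of the curvature has not been established beyond the setting of
\cite{LM}.

In this paper we ask whether it holds for all metrics, in all dimensions and
for all equivalence bimodules. The answer is negative, and we compute the
obstruction. Our first result (Theorem \ref{T1}) says that twisting by a
module of slope $(\mu_{jl})$ adds $\sum_{j<l}\mu_{jl}\Omega^{jl}$ to the
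curvature, where the \emph{anomaly} $\Omega$ depends only on the leading
coefficients of the Laplacian. The anomaly vanishes for every metric which is
diagonal in a constant frame, whether or not its entries commute.
Theorem \ref{T2} provides a converse.

The most complete results are in dimension two. There the anomaly is the
variation of an explicit functional, whose main constituent is the
Wess--Zumino integral over a three-dimensional region spanned by the metric
(Theorem \ref{T3}). This leads to the exact range of validity of the gradient
formula of \cite{LM}: it holds for conformally flat and for diagonal
Laplacians, with arbitrary lower order terms, and on an irrational torus it
holds for no others unless the module has degree zero (Theorem \ref{T4}).
Theorem \ref{T5} shows that this formula does not extend to higher even
dimensions.

The heat expansion is obtained from a Volterra series. This is a standard
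method for operators with non-scalar leading symbol, and for matrix valued
metrics on ordinary manifolds it was carried out by Avramidi \cite{Av}. We
combine it with the quantization used in \cite{LM}, adapted to arbitrary
connections. The Poisson summation argument for the trace follows \cite{LM}
and Gayral, Iochum and Vassilevich \cite{GIV}, from whom we also take the
Diophantine condition. The Wess--Zumino functional is familiar from
determinants in two-dimensional gauge theory \cite{PW}. The converse
statements are proved by degenerating the Weyl factor in an irreducible
representation, which reduces them to a calculation with $2\times2$ matrices.

The results are formulated in Section \ref{S1}. Section \ref{S2} contains the
heat expansion and Section \ref{S3} the computation of the anomaly. The
converse statements are proved in Section \ref{S4}, and the determinant is
treated in Section \ref{S5}.

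\tableofcontents

\section{Background and formulation of main results}\label{S1}

\subsection{Noncommutative tori and their modules}

Let $n\ge2$ and let $\theta$ be a real skew-symmetric $n\times n$ matrix. The
$C^*$-algebra $A=A_\theta$ is generated by unitaries $U^m$, $m\in\Z^n$, with
$U^lU^m=e^{\pi i\,l\cdot\theta m}U^{l+m}$. Its smooth subalgebra $\cA$
consists of the series $x=\sum x_mU^m$ with rapidly decreasing coefficients.
We put
\[
 \vp(x)=x_0,\qquad \alpha_y(U^m)=e^{im\cdot y}U^m,\qquad
 \delta_j(U^m)=m_jU^m .
\]
The algebra $A$ is simple exactly when $\theta m\notin\Z^n$ for all $m\neq0$.
For $n=2$ this means that $\theta_{12}$ is irrational. We call $\theta$
\emph{Diophantine} if $\operatorname{dist}(\theta m,\Z^n)\ge c|m|^{-\nu}$ for
some $c,\nu>0$ and all $m\ne0$. Almost every $\theta$ is Diophantine.

Let $\cE\neq0$ be a finitely generated projective Hermitian left $\cA$-module.
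When $A$ is simple, these are the modules which implement the Morita
equivalences of $\cA$ with other unital algebras. Fix a Hermitian connection
$\nabla$ on $\cE$ and write $D_j=-i\nabla_j$. The $D_j$ are symmetric on the
Hilbert space $L^2(\cE)$, and
\[
 [D_j,x]=\delta_j(x)\quad(x\in\cA),\qquad
 [D_j,D_l]=iR_{jl},\quad R_{jl}\in\End_\cA(\cE).
\]
With $\tr$ the trace induced by $\vp$ on $\End_\cA(\cE)$, the \emph{rank} and
the \emph{slope} of $\cE$ are
\[
 r=\tr(1),\qquad \mu_{jl}=\tr(R_{jl})/r .
\]
They do not depend on the connection \cite{Con}.

We call $(\cE,\nabla)$ \emph{admissible} if it has constant curvature, i.e.\
$R_{jl}=\mu_{jl}1$, or if $\theta$ is Diophantine. Thus the Heisenberg modules
\cite{Con,Rie} with their standard connections are admissible for every
$\theta$. A general connection mixes left and right multiplications, and heat
asymptotics are then known to be sensitive to the arithmetic of $\theta$
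\cite[Appendix B]{GIV}.

For $j<l$, the Heisenberg modules over the two-torus generated by $U^{e_j}$
and $U^{e_l}$ induce $\cA$-modules of constant curvature for which only
$\mu_{jl}=-\mu_{lj}$ is nonzero. This number takes infinitely many values. We
call these modules \emph{elementary of type} $(j,l)$.

\subsection{Laplacians and their curvature}

By a \emph{Laplacian} we mean an expression
\[
 P=\sum_{j,l}a^{jl}D_jD_l+\sum_jc^jD_j+c^0,\qquad a^{jl},c^j,c^0\in\cA,
\]
with the following two properties. First, $P$ is formally self-adjoint, the
$D_j$ being regarded as noncommuting self-adjoint symbols subject to
$[D_j,x]=\delta_j(x)$. Its \emph{leading part} $a=(a^{jl})$ then has the form
\begin{equation}\label{gv}
 a^{jl}=g^{jl}+iv^{jl},\qquad g^{jl}=g^{lj}=(g^{jl})^*,\quad
 v^{jl}=-v^{lj}=(v^{jl})^* .
\end{equation}
Second, $g(\xi)=\sum g^{jl}\xi_j\xi_l$ is positive and invertible for
$\xi\in\R^n\setminus\{0\}$. Such an expression defines an operator $P_\cE$ on
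each module with connection. The untwisted operator is obtained for $\cE=\cA$
and $D_j=\delta_j$; in that case we drop the subscript $\cE$ from the
quantities introduced below.

A \emph{Weyl factor} is an element $k=e^{h/2}$ with $h=h^*\in\cA$. If
$(b^{jl})\in M_n(\cA)$ is positive and invertible, then
$k\sum D_jb^{jl}D_l\,k$ is a Laplacian. Up to conjugation, this covers the
Laplace--Beltrami operators of \cite{HP}. We single out two classes, both
stable under $P\mapsto kPk$ and both without restriction on $c^j,c^0$.
\begin{itemize}
\item $P$ is \emph{conformally flat} if $a^{jl}=q^{jl}w$, where
$q^{jl}\in\C$ and $w\in\cA$ is positive and invertible. The Laplacians
$k\partial\partial^*k$ and $\partial^*k^2\partial$ of \cite{LM} are of this
kind.
\item $P$ is \emph{diagonal} if $v=0$ and, after a real linear change of the
variables $\xi$, one has $g(\xi)=\sum_jg_j\xi_j^2$. The $g_j$ need not
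commute.
\end{itemize}

For fixed $\xi$ and $g=g(\xi)$ put
\[
 \br{x}=\int_0^1e^{-sg}xe^{-(1-s)g}ds,\qquad
 \br{x,y}=\int_{0\le s\le s'\le1}e^{-sg}xe^{-(s'-s)g}ye^{-(1-s')g}\,ds\,ds'.
\]
With $\partial_j=\partial/\partial\xi_j$, the \emph{anomaly} of the leading
part $a$ is
\begin{equation}\label{Om}
 \Omega^{jl}(a)=\int_{\R^n}\Bigl(\br{v^{jl}}
 +\frac i2\br{\partial_jg,\partial_lg}
 -\frac i2\br{\partial_lg,\partial_jg}\Bigr)d\xi\ \in\cA .
\end{equation}

\begin{theorem}[Curvature densities]\label{T1}
Let $P$ be a Laplacian and let $\cE$ be admissible. There is a unique
$\cK_{\cE,P}\in\cA$ such that, for all $x\in\cA$ and as $t\searrow0$,
\begin{equation}\label{heat}
 \Tr(xe^{-tP_\cE})=r\,t^{-n/2}\Bigl(\int_{\R^n}\vp(xe^{-g(\xi)})\,d\xi
 +t\,\vp(x\,\cK_{\cE,P})+O(t^{3/2})\Bigr).
\end{equation}
It is related to the untwisted curvature density $\cK_P$ by
\begin{equation}\label{main}
 \cK_{\cE,P}=\cK_P+\sum_{j<l}\mu_{jl}\,\Omega^{jl}(a).
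\end{equation}
\end{theorem}

For the Laplacians of \cite{LM} one finds $\Omega^{12}=\pm\pi$, see
\eqref{comm}. In the present normalization, this is the constant term of the
curvature formula of that paper.

We say that $P$ has \emph{Morita invariant curvature} if $\cK_{\cE,P}=\cK_P$
for all admissible $\cE$.

\begin{theorem}[Morita invariance of the curvature]\label{T2}\
\begin{enumerate}
\item $P$ has Morita invariant curvature if and only if $\Omega(a)=0$. This
is the case for every diagonal $P$.
\item Let $A$ be simple, and let $n=2$ or $n$ be odd. Then $kPk$ has Morita
invariant curvature for all Weyl factors $k$ if and only if $P$ is diagonal.
\item Let $A$ be simple and $n$ arbitrary. Then all finite sums
$\sum k_i^*Pk_i$, with $k_i\in\cA$ invertible, have Morita invariant curvature
if and only if $P$ is diagonal.
\item If $n=2$ and $v=0$, the total curvature $\vp(\cK_{\cE,P})$ is
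independent of $\cE$. If $n\ge3$ and $A$ is not commutative, this fails for
some $P$ with $v=0$.
\end{enumerate}
\end{theorem}

Statement (2) is false for $n=4$ (Remark \ref{R4}). We do not decide it for
even $n\ge6$.

\subsection{The Ray--Singer functional}

Let $\cE$ be admissible, and of constant curvature if $n>2$. Then the
expansion of $\Tr(xe^{-tP_\cE})$ exists up to and including the constant term
(Section \ref{S2}). We write this term as $r\vp(x\cQ_{\cE,P})$, so that
$\cQ=\cK$ for $n=2$. Put $\log\Det P_\cE=-\zeta'(0)$, where
$\zeta(z)=\sum|\lambda|^{-z}$ is summed over the nonzero eigenvalues, and let
$\Pi$ be the projection onto $\ker P_\cE$. The scale invariant Ray--Singer
functional on the conformal class of $P$ is
\begin{equation}\label{F}
 F_\cE(h)=-\log\frac{\Det(kP_\cE k)}{\Det P_\cE}
 +\log\det\bigl(\Pi k^{-2}|_{\ker P_\cE}\bigr)+r\vp(\cQ_{\cE,P})\,\vp(h).
\end{equation}
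The middle term is the usual correction for zero modes. Up to an additive
constant, \eqref{F} reduces to the functionals of \cite{CM} and \cite{LM} in
the cases treated there. As in \cite{LM}, gradients are taken with respect to
the trace $r\vp$. Since $F_\cE(0)=0$, the identity $\grad F_\cE=\grad F$ is
equivalent to $F_\cE=rF$.

For $n=2$ we abbreviate $\mu=\mu_{12}$, $v=v^{12}$, $\Omega=\Omega^{12}$. On
the closed unit disc $\DD\subset\R^2$ put
\[
 \gamma(z)=\tfrac12(g^{11}+g^{22})+\tfrac12z_1(g^{11}-g^{22})+z_2\,g^{12}.
\]
Since $\gamma(\cos2\vartheta,\sin2\vartheta)=g(\cos\vartheta,\sin\vartheta)$,
convexity shows that $\gamma(z)$ is positive and invertible on $\DD$. With
$G(\lambda,z)=\lambda+\gamma(z)$ and the orientation
$d\lambda\wedge dz_1\wedge dz_2$, define
\begin{gather*}
 \WZ(g)=\frac1{3i}\int_{[0,\infty)\times\DD}\vp\bigl((G^{-1}dG)^3\bigr),\\
 S(a)=\WZ(g)+\frac12\int_{S^1}\vp(vg^{-1}\log g)\,d\vartheta,\qquad
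 \kappa=\frac12\int_{S^1}\vp(vg^{-1})\,d\vartheta .
\end{gather*}
The number $\kappa$ is unchanged under $a\mapsto kak$.

\begin{theorem}[Determinant formula]\label{T3}
Let $n=2$. For every Laplacian $P$ and every admissible $\cE$,
\[
 F_\cE(h)=rF(h)-r\mu\bigl(S(kak)-S(a)-\kappa\,\vp(h)\bigr).
\]
If $v=0$, then $|F_\cE(h)-rF(h)|\le C\,r|\mu|$ for all $h$, where $C$ depends
only on the conformal class of $g$. In particular, $F_\cE$ is then bounded
below if and only if $F$ is.
\end{theorem}

\begin{theorem}[Gradient formula]\label{T4}
Let $n=2$ and let $\cE$ be admissible. If $\mu=0$, or $P$ is conformally flat,
or $P$ is diagonal, then
\[
 \grad_hF_\cE=\grad_hF\qquad\text{for all }h=h^*\in\cA .
\]
If $\theta_{12}$ is irrational, this identity holds in no other case.
\end{theorem}

Let $\theta_{12}$ be irrational and $P=\sum q^{jl}D_jD_l$ with scalar
coefficients. By \cite[Theorem 4.6]{CM}, the untwisted functional $F$ then
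attains its minimum exactly at the scalar $h$. Hence the extremal value
theorem of \cite{LM}, proved there for basic modules of positive slope with
their standard connection, extends as follows.

\begin{cor}[Extremal value]
For such $\theta$ and $P$, and for every admissible $\cE$, one has
$F_\cE(h)\ge0$, with equality only for scalar $h$.
\end{cor}

\begin{theorem}[Higher dimensions]\label{T5}
If $n$ is odd, then $F_\cE=0$ for every $P$ and every $\cE$ of constant
curvature. If $n\ge4$ is even, $\theta_{12}\notin\Z$ and $P=\sum D_j^2$, then
$\grad F_\cE\ne\grad F$ for the elementary modules of type $(1,2)$, with the
possible exception of finitely many slopes.
\end{theorem}

\section{The heat expansion on a projective module}\label{S2}

\subsection{Symbols}

Write $\cE$ as an orthogonal direct summand of $\cA^N$ and choose a Hermitian
connection on the complement. Then $D_j$ is the restriction of
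$\delta_j+\omega_j$, where $\omega_j$ is a self-adjoint element of the algebra
$\End_\cA(\cA^N)$ of right multiplications by matrices over $\cA$. Thus
$P_\cE$ is a direct summand of a first order perturbation of $N$ copies of the
untwisted operator. The latter is elliptic with positive principal symbol in
Connes' calculus \cite{Con,HLP}. By the elliptic estimate and G{\aa}rding's
inequality, $P_\cE$ is self-adjoint on the Sobolev space $H^2$, and by the
min-max principle its eigenvalues satisfy
\begin{equation}\label{weyl}
 \lambda_i\ge c\,i^{2/n}-C,\qquad c>0 .
\end{equation}

Put $W(y)=e^{iy\cdot D}$ for $y\in\R^n$. Then $W(y)=u(y)\alpha_y$, where
$u(y)\in\End_\cA(\cA^N)$ is the value at $s=1$ of the solution of
\[
 \dot u=iu\,\alpha_{sy}(y\cdot\omega)\alpha_{-sy},\qquad u|_{s=0}=1 .
\]
The solution is unitary, so by differentiating this equation one sees that
$u(y)$ and its derivatives grow at most polynomially in every seminorm. From
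\begin{equation}\label{conj}
 W(y)D_jW(-y)=D_j+\sum_ly_l\int_0^1W(sy)R_{jl}W(-sy)\,ds
\end{equation}
and Duhamel's formula we obtain
\begin{equation}\label{radial}
\begin{split}
 D_jW(y)&=-i\frac{\partial W}{\partial y_j}(y)+\Gamma_j(y)W(y),\\
 \Gamma_j(y)&=-\sum_ly_l\int_0^1(1-s)W(sy)R_{jl}W(-sy)\,ds .
\end{split}
\end{equation}
Here $\Gamma_j(y)\in\End_\cA(\cE)$ and
$\Gamma_j(y)=-\frac12\sum_lR_{jl}y_l+O(|y|^2)$. There is no remainder if the
curvature is constant.

Let $\cB=\cA\widehat\otimes\End_\cA(\cE)$. This algebra acts on $\cE$, and we
extend $\delta_j$ to it by $[D_j,\cdot\,]$. For a Schwartz function
$f\in\cS(\R^n,\cB)$ and $0<\eps\le1$ put
\[
 \check f(y)=(2\pi)^{-n}\int e^{-iy\cdot\xi}f(\xi)\,d\xi,\qquad
 \Op_\eps(f)=\int\check f(y)W(\eps y)\,dy .
\]
By \eqref{radial} and an integration by parts,
\begin{equation}\label{comp}
 \eps D_j\Op_\eps(f)=\Op_\eps\Bigl(\xi_jf+\eps\,\delta_jf
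 +\frac{i\eps^2}2\sum_l(\partial_lf)R_{jl}+\eps^3\rho_{j,\eps}(f)\Bigr).
\end{equation}
The operators $\rho_{j,\eps}$ are equicontinuous on $\cS(\R^n,\cB)$, and they
vanish if the curvature is constant. In particular
$(1+\eps^2\sum D_j^2)^n\Op_\eps(f)$ is bounded uniformly in $\eps$. Together
with \eqref{weyl}, applied to $\sum D_j^2$, this gives the bounds
\begin{equation}\label{norms}
 \|\Op_\eps(f)\|=O(1),\qquad\|\Op_\eps(f)\|_1=O(\eps^{-n})
\end{equation}
for the operator norm and the trace norm, uniformly for $f$ in bounded sets.

\subsection{The trace formula}

\begin{lemma}\label{Ltr}
Let $f\in\cS(\R^n,\cA)$ and $T\in\End_\cA(\cE)$. Assume that $\theta$ is
Diophantine, or that the curvature is constant and $T=1$. Then
\[
 \Tr\bigl(T\Op_\eps(f)\bigr)=\eps^{-n}\tr(T)\int\vp(f(\xi))\,d\xi
 +O(\eps^\infty).
\]
\end{lemma}

\begin{proof}
Extend $T$ by zero to $\cA^N$, and let $\beta(y)\in\cA$ be the sum of the
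diagonal entries of the matrix of $Tu(y)$. Write $f=\sum f_mU^m$. Since
$(U^l)^*U^mU^l=e^{-2\pi i\,l\cdot\theta m}U^m$, evaluation in the standard
orthonormal basis and Poisson summation give
\begin{align*}
 \Tr\bigl(T\Op_\eps(f)\bigr)
 &=\eps^{-n}\sum_{m,l\in\Z^n}\int\check f_m(y/\eps)\,\vp(U^m\beta(y))\,
   e^{il\cdot(y-2\pi\theta m)}\,dy\\
 &=\Bigl(\frac{2\pi}\eps\Bigr)^n\sum_m\ \sum_{y\in2\pi(\theta m+\Z^n)}
   \check f_m(y/\eps)\,\vp(U^m\beta(y)).
\end{align*}
The term $(m,y)=(0,0)$ is the asserted main term. The function $\check f_m(y)$
decreases rapidly in $(m,y)$, and $\beta$ is bounded. So it suffices to show
that every other nonzero term has $|y|\ge c(1+|m|)^{-\nu}$. This is clear if
$m=0$ or if $\theta$ is Diophantine.

Suppose that the curvature is constant and $T=1$. For
$y\in2\pi(\theta m+\Z^n)$ the operator $U^m\alpha_y$ is right multiplication
by $U^m$. Hence $V=U^mW(y)$ belongs to $\End_\cA(\cE)$, and
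$\tr V=\vp(U^m\beta(y))$. By \eqref{conj},
$[D_j,V]=(m_j-\sum_l\mu_{jl}y_l)V$. Since $\tr[D_j,V]=0$, the term vanishes
unless $m_j=\sum_l\mu_{jl}y_l$ for all $j$. For $m\neq0$ this bounds $|y|$
from below.
\end{proof}

\subsection{The parametrix and the proof of Theorem \ref{T1}}

Guided by \eqref{comp}, substitute for $D_j$ in $P$ the operator
\[
 X_jf=\xi_jf+\delta_jf+\frac i2\sum_l(\partial_lf)R_{jl}.
\]
Write $P(X)=g(\xi)+p_1+p_2+\cdots$, where $p_i$ has weight $2-i$ when $\xi$ has
weight $1$ and $\partial$ has weight $-1$. Define
\begin{equation}\label{rec}
 \sigma_0(t,\xi)=e^{-tg(\xi)},\qquad
 \sigma_j(t,\xi)=-\sum_{i=1}^j\int_0^te^{-(t-s)g(\xi)}
 (p_i\sigma_{j-i})(s,\xi)\,ds .
\end{equation}
By induction $\sigma_j(1,\cdot)$ is a Schwartz function of parity $(-1)^j$, and
$\sigma_j(t,\xi)=t^{j/2}\sigma_j(1,\sqrt t\,\xi)$.

Take $J=2$, or any $J\ge2$ if the curvature is constant, and put
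\[
 K_t=\sum_{j=0}^Jt^{j/2}\Op_{\sqrt t}\bigl(\sigma_j(1,\cdot)\bigr).
\]
Then $K_t\to1$ strongly as $t\to0$. By \eqref{comp} and \eqref{rec},
$(\partial_t+P_\cE)K_t=t^{(J-1)/2}\Op_{\sqrt t}(f_t)$, where $f_t$ is bounded
in $\cS(\R^n,\cB)$ for $0<t\le1$. Therefore
\[
 K_t-e^{-tP_\cE}=\int_0^te^{-(t-s)P_\cE}\,s^{(J-1)/2}\Op_{\sqrt s}(f_s)\,ds .
\]
For $s\le t/2$ the exponential has trace norm $O(t^{-n/2})$ by \eqref{weyl}.
For $s\ge t/2$ the last factor has trace norm $O(t^{-n/2})$ by \eqref{norms}.
Thus
\begin{equation}\label{err}
 \|K_t-e^{-tP_\cE}\|_1=O\bigl(t^{(J+1-n)/2}\bigr).
\end{equation}
All these estimates are locally uniform in the coefficients of $P$.

The symbols $\sigma_0$ and $\sigma_1$ take values in $\cA$ and do not depend
on $\cE$. On $\cA$-valued symbols, the part of $p_2$ which contains the
curvature is
\[
 \frac12\sum_{j,l}R_{jl}\bigl(-v^{jl}+i(\partial_jg)\,\partial_l\bigr).
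\]
Since $\partial_le^{-sg}=-\int_0^se^{-(s-s')g}(\partial_lg)e^{-s'g}ds'$, the
symbol $\sigma_2(1,\xi)$ exceeds its untwisted counterpart by
\[
 \frac12\sum_{j,l}R_{jl}\bigl(\br{v^{jl}}+i\br{\partial_jg,\partial_lg}\bigr).
\]
Now apply Lemma \ref{Ltr} to $\Tr(xK_t)$. The odd function $\sigma_1$ has
integral zero, and we obtain \eqref{heat} and \eqref{main}. The density is
unique because $\vp$ is faithful.\qed

\medskip
For constant curvature the same argument with $J=n$ gives an expansion of
$\Tr(xe^{-tP_\cE})$ up to $O(t^{1/2})$, with
\begin{equation}\label{Q}
 \cQ_{\cE,P}=\int_{\R^n}\sigma_n(1,\xi)\,d\xi .
\end{equation}
This is a polynomial in the $\mu_{jl}$, and it vanishes for odd $n$.

\section{The computation of the anomaly}\label{S3}

Formula \eqref{Om} makes sense in any unital $C^*$-algebra, for every tuple
$a$ of the form \eqref{gv} with $g(\xi)$ positive and invertible for
$\xi\ne0$. We continue to call such tuples leading parts. The anomaly is norm
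continuous in $a$, and it is compatible with direct sums and unitary
conjugation. For $L\in GL_n(\R)$ acting on the indices,
\begin{equation}\label{cov}
 \Omega(LaL^t)=|\det L|^{-1}L\,\Omega(a)L^t .
\end{equation}
If the $a^{jl}$ commute, the last two terms of \eqref{Om} cancel and
\begin{equation}\label{comm}
 \Omega^{jl}(a)=\pi^{n/2}\,v^{jl}\,(\det g)^{-1/2}.
\end{equation}

\begin{lemma}\label{Ldiag}
If $a$ is diagonal, then $\Omega(a)=0$.
\end{lemma}

\begin{proof}
By \eqref{cov} we may assume that $g=\sum g_j\xi_j^2$. For $j\neq l$ the
function $\br{\partial_jg,\partial_lg}=4\xi_j\xi_l\br{g_j,g_l}$ is then odd in
$\xi_j$.
\end{proof}

\subsection{Expansion at a flat metric}

We identify real quadratic forms with symmetric matrices.

\begin{lemma}\label{Lexp}
Let $q_0=|\xi|^2$, let $q_1,q_2$ be real quadratic forms, and let
$Y_0,Y_1,Y_2$ be self-adjoint. Let $v=0$ and $g=q_0+\eps w$, where
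$w=q_0Y_0+q_1Y_1+q_2Y_2$. Then
\begin{equation}\label{second}
 \Omega^{jl}=\frac{i\pi^{n/2}}6\,\eps^2\,[q_1,q_2]^{jl}\,[Y_1,Y_2]+O(\eps^3).
\end{equation}
If the $Y_i$ belong to $\cA$, then moreover
\begin{equation}\label{third}
 \vp(\Omega^{jl})=-\frac{i(n-2)\pi^{n/2}}{12}\,\eps^3\,[q_1,q_2]^{jl}\,
 \vp\bigl(Y_0[Y_1,Y_2]\bigr)+O(\eps^4).
\end{equation}
\end{lemma}

\begin{proof}
Regard $\Omega$ as the two-form $\frac i2\int\br{dg,dg}$, the integral being
taken coefficientwise. Differentials of Schwartz forms have integral zero.
Hence $\int e^{-q_0}dq_0\wedge dq_i=0$, while the Gaussian integral
$I=\int e^{-q_0}dq_1\wedge dq_2$ has the coefficients
$2\pi^{n/2}[q_1,q_2]^{jl}$. We have
\begin{equation}\label{split}
 \br{dg,dg}=\eps\,dq_0\wedge\int_0^1(2s-1)e^{-sg}\,dw\,e^{-(1-s)g}ds
 +\eps^2\br{dw,dw}.
\end{equation}
The leading term of \eqref{split} is
\[
 \eps^2e^{-q_0}\Bigl(-\frac16dq_0\wedge[w,dw]+\frac12dw\wedge dw\Bigr).
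\]
Since $d[w,dw]=2\,dw\wedge dw$, its integral equals
$\frac16\eps^2\int e^{-q_0}dw\wedge dw=\frac16\eps^2I\,[Y_1,Y_2]$. This proves
\eqref{second}.

The first summand of \eqref{split} has trace zero. The second has trace
\[
 -\frac16\eps^3e^{-q_0}\vp(w\,dw\wedge dw)+O(\eps^4),
\]
and $\vp(w\,dw\wedge dw)$ is $\vp(Y_0[Y_1,Y_2])$ times
\[
 q_0\,dq_1\wedge dq_2+q_1\,dq_2\wedge dq_0+q_2\,dq_0\wedge dq_1 .
\]
Against $e^{-q_0}$ the first of these three terms integrates to
$(\frac n2+1)I$ by homogeneity. Each of the other two integrates to $-I$ by
parts. This proves \eqref{third}.
\end{proof}

\subsection{The radial integral}

For an element $b$ write
\[
 N^{jl}(b)=b\Bigl(-v^{jl}+\frac i2\bigl(\partial_jg\;b\;\partial_lg
 -\partial_lg\;b\;\partial_jg\bigr)\Bigr)b .
\]
Put $f_n(\lambda)=\frac12\Gamma(\frac n2-1)\lambda^{1-n/2}$ for $n\ge3$, and
$f_2(\lambda)=-\frac12\log\lambda$.

\begin{lemma}\label{Lcont}
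With a contour in $\operatorname{Re}\lambda>0$ surrounding the spectrum of
$g(\xi)$,
\begin{equation}\label{contour}
 \Omega^{jl}(a)=\frac1{2\pi i}\int_{S^{n-1}}\oint f_n(\lambda)\,
 N^{jl}\bigl((\lambda-g(\xi))^{-1}\bigr)\,d\lambda\,d\xi .
\end{equation}
If $n=2$ and $B=(\lambda+g(\cos\vartheta,\sin\vartheta))^{-1}$, then
\begin{equation}\label{two}
 \Omega(a)=\frac12\int_0^{2\pi}\!\!\int_0^\infty
 \bigl(BvB+i\lambda[B,\partial_\vartheta B]\bigr)\,d\lambda\,d\vartheta .
\end{equation}
In particular $\vp(\Omega(a))=\kappa$ for $n=2$ and $a^{jl}\in\cA$.
\end{lemma}

\begin{proof}
Comparison of the Volterra series of the exponential with the Neumann series
of the resolvent shows that the integrand of \eqref{Om} at $\rho\xi$, where
$|\xi|=1$, equals
\[
 \frac{\rho^{-2}}{2\pi i}\oint e^{-\rho^2\lambda}
 N^{jl}\bigl((\lambda-g(\xi))^{-1}\bigr)\,d\lambda .
\]
Integration against $\rho^{n-1}d\rho$ gives \eqref{contour}. For $n=2$ one
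first replaces $e^{-\rho^2\lambda}$ by $e^{-\rho^2\lambda}-e^{-\rho^2}$, which
is allowed because $N^{jl}=O(|\lambda|^{-2})$ at infinity.

For $n=2$, collapsing the contour onto the negative axis gives
\[
 \Omega=-\frac12\int_0^{2\pi}\!\!\int_0^\infty N^{12}(-B)\,d\lambda\,d\vartheta .
\]
On the unit circle the pair $(\partial_1g,\partial_2g)$ may be replaced in
$N^{12}$ by the rotated pair $(2g,g')$, where $g'=\partial_\vartheta g$. Thus
$-N^{12}(-B)=BvB+iB(gBg'-g'Bg)B$. Now use $gB=1-\lambda B$ and
$\partial_\vartheta B=-Bg'B$.
\end{proof}

\begin{remark}\label{R4}
For $n=4$ the contour integral in \eqref{contour} reduces to a residue at
$\lambda=0$, and $\Omega^{jl}=-\frac12\int_{S^3}N^{jl}(-g^{-1})\,d\xi$. Hence
$\Omega(kak)=k^{-1}\Omega(a)k^{-1}$, so that in dimension four Morita
invariance is a property of the conformal class. Take $v=0$ and
$g=|\xi|^2+\eps(q_1Y+q_2Y^2)$, where $\eps>0$ is small, $[q_1,q_2]\neq0$, and
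$Y=Y^*$ is such that $1,Y,Y^2$ are linearly independent. This metric is not
diagonal, but by \eqref{comm} its whole conformal class has Morita invariant
curvature.
\end{remark}

\section{Rigidity and the proof of Theorem \ref{T2}}\label{S4}

\begin{prop}\label{Prig}
Let $A$ be simple, let $a$ be a leading part over $\cA$, and let
$s=(s^{jl})$ be a matrix of scalars. Assume one of the following.
\begin{enumerate}
\item[(a)] $n=2$ or $n$ is odd, and $\Omega(kak)=s$ for all Weyl factors $k$.
\item[(b)] $\Omega(\sum k_i^*ak_i)=s$ for all nonempty finite families of
invertible $k_i\in\cA$.
\end{enumerate}
If $s=0$, then $a$ is diagonal. If $s\ne0$ and $n=2$, then $a$ is conformally
flat.
\end{prop}

The restriction on the dimension in (a) comes from the following lemma.

\begin{lemma}[Compression]\label{Lcomp}
Let $n=2$ or let $n$ be odd. Let $a$ be a leading part over $B(H)$, let
$p\neq0$ be a projection, and put $k_z=p+\sqrt z\,p^\perp$. If
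$\Omega(k_zak_z)=s$ for all $z>0$, then $\Omega(pap)=s$ in $B(pH)$.
\end{lemma}

\begin{proof}
Choose $0<m<M$ with $m\le g(\xi)\le M$ for $|\xi|=1$, and a circle $C$ around
$[m,M]$ in the right half plane. We have
\[
 (\lambda-k_zgk_z)^{-1}=k_z^{-1}bk_z^{-1},\qquad
 b=(\lambda p+z^{-1}\lambda p^\perp-g)^{-1}.
\]
If $zM<\lambda<m$, then one diagonal block of the self-adjoint operator
$\lambda p+z^{-1}\lambda p^\perp-g$ is strictly negative and the other is
strictly positive, so this operator is invertible. Hence for small $z$ the
spectrum of $k_zgk_z$ lies in $[zm,zM]\cup[m,M]$. Formula \eqref{contour}
therefore gives
\begin{equation}\label{corner}
 s^{jl}p=p\,\Omega^{jl}(k_zak_z)\,p=\frac1{2\pi i}\int_{S^{n-1}}
 \Bigl(\oint_C+\oint_{zC}\Bigr)f_n(\lambda)\,pN^{jl}(b)p\,d\lambda\,d\xi,
\end{equation}
where $N^{jl}$ is formed with $a$ itself.

For $\lambda\in C$ the function $b=(\lambda-k_z^2g)^{-1}k_z^2$ is holomorphic
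in $z$ near $0$, with value $p(\lambda-pgp)^{-1}p$ at $z=0$. So $C$
contributes a holomorphic function $\Phi(z)$ with $\Phi(0)=\Omega^{jl}(pap)$.

For $\lambda=z\nu$ with $\nu\in C$ we have $b=(z\nu p+\nu p^\perp-g)^{-1}$.
This is also holomorphic near $z=0$, because the Schur complement
$(p^\perp g^{-1}p^\perp)^{-1}$ has its spectrum in $[m,M]$. If $n=2$, the
contribution of $zC$ is thus $O(z\log z)$, and we let $z\to0$ in
\eqref{corner}. If $n$ is odd, the contribution is $z^{2-n/2}\Psi(z)$ with
$\Psi$ holomorphic. The exponent is not an integer, so \eqref{corner} forces
$\Psi=0$ and $\Phi=s^{jl}p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prig}]
Represent $A$ irreducibly on a separable Hilbert space $H$. As $A$ is simple,
unital and infinite dimensional, the representation is faithful and its image
contains no nonzero compact operator. By Glimm's lemma
\cite[Lemma 1.4.11]{BO}, every state of $A$ is then the pointwise limit of the
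vector states of some orthonormal sequence.

\emph{Step 1: passage to $B(H)$.} Every invertible $T\in B(H)$ has the form
$e^he^{ih'}$ with $h,h'$ bounded and self-adjoint. By Kaplansky's density
theorem, $h$ and $h'$ are strong limits of bounded sequences of self-adjoint
elements of $\cA$. Along such sequences the integrands in \eqref{Om} converge
strongly and have a common integrable bound. In case (a) we obtain
$\Omega(e^hae^h)=s$, and hence $\Omega(T^*aT)=s$ by unitary conjugation. In
case (b) we obtain $\Omega(\sum T_i^*aT_i)=s$ for all invertible
$T_i\in B(H)$.

\emph{Step 2: passage to matrices.} We claim that
\begin{equation}\label{mat}
 \Omega\Bigl(\sum_i\psi_i(a)Y_i\Bigr)=s
\end{equation}
for any finite family of states $\psi_i$ and positive matrices
$Y_i\in M_2(\C)$ with invertible sum. By repeating the states we may assume
that $Y_i=y_iy_i^*$ with $y_i\in\C^2$. Identify $\C^2$ with the range of a
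projection $p$ on $H$.

In case (a), every injective linear map $V:\C^2\to H$ is the restriction of an
invertible $T$. Lemma \ref{Lcomp}, applied to $T^*aT$, gives
$\Omega(V^*aV)=s$. Orthonormal sequences tend weakly to zero. So we can choose
unit vectors $\eta_i$, one after the other, such that $(\eta_i,x\eta_{i'})$ is
as close as we wish to $\delta_{ii'}\psi_i(x)$ for $x=1$ and for all
$x=a^{jl}$. Then $V=\sum\eta_iy_i^*$ is injective and $V^*aV$ is close to
$\sum\psi_i(a)Y_i$. Now \eqref{mat} follows by continuity.

In case (b), take $T_0=p^\perp$ and $T_i=\eta_iy_i^*$ with arbitrary unit
vectors $\eta_i$. These operators are norm limits of invertible ones, and
\[
 \sum T_i^*aT_i=\Bigl(\sum(\eta_i,a\eta_i)Y_i\Bigr)\oplus p^\perp ap^\perp
\]
is a leading part. Thus \eqref{mat} holds for vector states, and by continuity
for all states.

\emph{Step 3: conclusion.} By \eqref{cov} we may assume that $\vp(g)$ is the
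identity matrix. For a single state, \eqref{mat} and \eqref{comm} give
\begin{equation}\label{state}
 \pi^{n/2}\psi(v^{jl})=s^{jl}\sqrt{\det\psi(g)} .
\end{equation}

Let $s=0$. Then $v=0$, since states separate the elements of $A$. Apply
\eqref{mat} to states $\vp,\psi_1,\psi_2$ and matrices $1,\eps Y_1,\eps Y_2$,
where $Y_1,Y_2$ are positive and do not commute. By \eqref{second},
$[\psi_1(g),\psi_2(g)]=0$. Hence a single orthogonal matrix diagonalizes
$\psi(g)$ for all states $\psi$, and therefore it diagonalizes $g$.

Let $n=2$ and $s\neq0$. By \eqref{state} the function
$\psi\mapsto\sqrt{\det\psi(g)}$ is affine. If $\psi(g)$ has the eigenvalues
$x,y$, then evaluation at $\frac12(\vp+\psi)$ gives
$\sqrt{(1+x)(1+y)}=1+\sqrt{xy}$, whence $x=y$. So $g^{12}=0$ and
$g^{11}=g^{22}$, and by \eqref{state} $v^{12}$ is a real multiple of $g^{11}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
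Statement (1) follows from \eqref{main}, from the existence of elementary
modules of every type, and from Lemma \ref{Ldiag}. If $P$ is diagonal, so are
all sums $\sum k_i^*Pk_i$. Together with Proposition \ref{Prig} for $s=0$ this
proves (2) and (3).

The first part of (4) follows from $\vp(\Omega)=\kappa=0$. For the second,
choose self-adjoint $Y_1,Y_2\in\cA$ with $Y_0:=i[Y_1,Y_2]\ne0$, and choose
noncommuting $q_1,q_2$. Let $P=\sum D_jg^{jl}D_l$ with $g$ as in
Lemma \ref{Lexp}. By \eqref{third} some $\vp(\Omega^{jl})$ is nonzero for
small $\eps>0$.
\end{proof}

\section{The variation of the determinant}\label{S5}

\subsection{The gradient}

Consider a smooth path of Weyl factors $k=e^{h/2}$, denote derivatives along
it by a dot, and put
\[
 x=\dot kk^{-1}+k^{-1}\dot k=-k\,(k^{-2})\dot{\ }\,k .
\]
Then $\vp(x)=\vp(\dot h)$. At a given $k$ every self-adjoint $x\in\cA$ occurs,
as one sees from the path $(k^2+\eps kxk)^{1/2}$. The following lemma is the
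standard conformal variation argument, as in \cite[\S4]{CM}.

\begin{lemma}\label{Lvar}
The number $\vp(\cQ_{\cE,kPk})$ is independent of $k$, and
\[
 \dot F_\cE=-r\,\vp\Bigl(x\bigl(\cQ_{\cE,kPk}-\vp(\cQ_{\cE,kPk})\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
The operators $P_k=kP_\cE k$ have a common domain, and
$\dot P_k=\dot kk^{-1}P_k+P_kk^{-1}\dot k$. Their kernels have constant
dimension, with projections
\[
 \Pi_k=k^{-1}\Pi(\Pi k^{-2}\Pi)^{-1}\Pi k^{-1}.
\]
Let $\zeta_k(x,z)=\Tr(x|P_k|^{-z})$, the power being zero on the kernel. For
large $\operatorname{Re}z$ one has $\dot\zeta_k(1,z)=-z\zeta_k(x,z)$. The heat
expansion of Section \ref{S2} holds with a locally uniform error $O(t^{1/2})$.
So this identity, integrated along the path, continues meromorphically to
$\operatorname{Re}z>-\frac12$, and
\[
 \zeta_k(x,0)=r\vp(x\,\cQ_{\cE,kPk})-\Tr(x\Pi_k).
\]
It follows that $\zeta_k(1,0)$ is constant and that
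$(\log\Det P_k)\dot{\ }=\zeta_k(x,0)$. Finally, the middle term of \eqref{F}
has derivative $-\Tr(x\Pi_k)$, by the formula for $\Pi_k$.
\end{proof}

For $n=2$, Theorem \ref{T1} and Lemma \ref{Lcont} now give
\begin{equation}\label{diff}
 \dot F_\cE-r\dot F=-r\mu\,\vp\bigl(x(\Omega(kak)-\kappa)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{diff} the gradients agree everywhere if and only if $\mu=0$ or
$\Omega(kak)=\kappa$ for all $k$. If $P$ is conformally flat or diagonal, then
$\Omega(kak)$ is a scalar by \eqref{comm} or Lemma \ref{Ldiag}, and so it
equals its trace $\kappa$. The converse is case (a) of
Proposition \ref{Prig}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

In view of \eqref{diff}, the formula will follow once we show that
\begin{equation}\label{Sdot}
 S(kak)\dot{\ }=\vp\bigl(x\,\Omega(kak)\bigr).
\end{equation}
We treat the two terms of \eqref{two} separately.

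For a fixed positive invertible $Y$ one has
\[
 \tfrac12\vp\bigl(\log^2(kYk)\bigr)\dot{\ }=\vp\bigl(x\log(kYk)\bigr).
\]
Put $Y=g(\xi)+\eps v$ and differentiate at $\eps=0$. From now on let
$g,v,\gamma,B$ refer to $kak$. The result is
\[
 \vp(vg^{-1}\log g)\dot{\ }=\int_0^\infty\vp(xBvB)\,d\lambda ,
\]
which accounts for the first term of \eqref{two}.

The form $\vp((G^{-1}dG)^3)$ does not change when $G$ is multiplied on either
side by a constant invertible element. Now $G=k(\lambda k^{-2}+\gamma_0)k$,
where $\gamma_0$ does not depend on $k$. We may therefore compute the
variation with $\dot G=-\lambda x$. By the Maurer--Cartan equation,
\[
 \vp\bigl((G^{-1}dG)^3\bigr)\dot{\ }=3\,d\chi,\qquad
 \chi=\vp\bigl(G^{-1}\dot G\,(G^{-1}dG)^2\bigr).
\]
The restriction of $\chi$ to $\{\lambda\}\times\DD$ vanishes for $\lambda=0$
and is $O(\lambda^{-2})$ at infinity. With $B=G^{-1}$, the part of $\chi$
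which contains $d\lambda$ is
\[
 -\lambda\,d\lambda\wedge\vp\bigl(Bx[B,B\,d\gamma]\bigr)
 =\lambda\,d\lambda\wedge\vp\bigl(x[B,d_zB]\bigr).
\]
Stokes' theorem gives
\[
 \WZ(g)\dot{\ }=i\int_0^\infty\lambda\oint_{\partial\DD}
 \vp\bigl(x[B,d_zB]\bigr)\,d\lambda .
\]
As $\vartheta$ runs through $[0,2\pi]$, the circle $\partial\DD$ is covered
twice. So this is the contribution of the second term of \eqref{two}, and
\eqref{Sdot} is proved.

It remains to bound $\WZ$ on a conformal class. With
$\gamma_i=\partial\gamma/\partial z_i$,
\[
 \WZ(g)=\frac1i\int_\DD\int_0^\infty
 \vp\bigl((B^2\gamma_1B-B\gamma_1B^2)\gamma_2\bigr)\,d\lambda\,dz .
\]
Put $Z_i=\gamma^{-1/2}\gamma_i\gamma^{-1/2}$. The inner integral equals
$\vp(\phi(Z_1)Z_2)$, where $\phi$ is the operator on $L^2(\cA)$ obtained by
inserting left and right multiplication by $\gamma$ into the function
\[
 \phi(s,t)=\int_0^\infty\frac{st\,d\lambda}{(\lambda+s)^2(\lambda+t)}
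 -\int_0^\infty\frac{st\,d\lambda}{(\lambda+s)(\lambda+t)^2}.
\]
Both integrals lie in $[0,1]$, so $\|\phi\|\le1$ and
\[
 |\WZ(g)|\le\int_\DD\|Z_1\|_2\,\|Z_2\|_2\,dz .
\]
The right hand side is independent of the Weyl factor, because
$\|Z_i\|_2^2=\vp((\gamma^{-1}\gamma_i)^2)$.\qed

\subsection{Proof of Theorem \ref{T5}}

For odd $n$ the assertion follows from \eqref{Q} and Lemma \ref{Lvar}. Let
$n\ge4$ be even and $P=\sum D_j^2$. Suppose that $F_\cE=rF$ for elementary
modules of type $(1,2)$ with infinitely many slopes $\mu=\mu_{12}$. For these
modules $\cQ_{\cE,kPk}-\cQ_{kPk}$ is a scalar for all $k$, by
Lemma \ref{Lvar}.

The semigroup of $k^2P_\cE=k(kP_\cE k)k^{-1}$ obeys the same bounds as that of
$kP_\cE k$. Hence \eqref{err} and \eqref{Q} also apply to $k^2P$, and
$\cQ_{\cE,k^2P}=k\,\cQ_{\cE,kPk}\,k^{-1}$. Since \eqref{Q} is a polynomial in
$\mu$, we conclude that the coefficient of $\mu$ in $\cQ_{\cE,k^2P}$ is a
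scalar for all $k$. We shall contradict this by expanding to second order in
$y=k^{-2}-1$.

Put $\tau_j(\xi)=\int_0^\infty e^{-t}\sigma_j(t,\xi)\,dt$. By homogeneity,
$\cQ_{\cE,k^2P}=\int\tau_n\,d\xi$. Regard $\tau=\sum\tau_j$ as a formal series,
graded by giving each $\delta_j$ degree $1$ and $\mu$ degree $2$. By
\eqref{rec} it satisfies $(1+k^2P(X))\tau=1$, that is,
\[
 (1+P(X)+y)\tau=1+y .
\]
With the formal inverse $T=(1+P(X))^{-1}$, the part of $\tau$ which is
quadratic in $y$ is $TyTyT1-TyTy$.

Modulo $\mu^2$ the product
\[
 f\star f'=ff'+\frac{i\mu}2(\partial_1f\,\partial_2f'-\partial_2f\,\partial_1f')
\]
of scalar functions is associative, and $P(X)(U^mf)=U^m(|\xi+m|^2\star f)$.
Thus, again modulo $\mu^2$, we have $T(U^mf)=U^m(b_m\star f)$, where
$b_m=(1+|\xi+m|^2)^{-1}$ is to be expanded in powers of $m$.

By complex polarization we may substitute $y=\eps_1U^{e_1}+\eps_2U^{e_2}$ in
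the quadratic term. The coefficient of $\eps_1\eps_2$ in $\tau$ is the sum of
\begin{equation}\label{pq}
 U^pU^q\bigl(b_{p+q}\star b_q\star b_0-b_{p+q}\star b_q\bigr)
\end{equation}
over $(p,q)=(e_1,e_2)$ and $(e_2,e_1)$. We need the integral of the part of
\eqref{pq} which is linear in $\mu$ and of degree $n-2$ in $(p,q)$. Write each
$b_m$ as $\int_0^\infty e^{-t_i}e^{-t_i|\xi+m|^2}dt_i$ and let $t=\sum t_i$.
The relevant part of the integrand is $O(t^{n/2}e^{-t-t|\xi|^2/2})$, so we may
integrate over $\xi$ first.

The product of two factors contributes nothing, since a Poisson bracket of
Gaussians has integral zero. For the product of three factors put
$(m_1,m_2,m_3)=(p+q,q,0)$ and $\xi\wedge\eta=\xi_1\eta_2-\xi_2\eta_1$.
Completing the square, we find that the coefficient of $\mu$ has the integral
\begin{multline*}
 2i\int_{\R^n}\sum_{j<l}t_jt_l\,(\xi+m_j)\wedge(\xi+m_l)\,
 e^{-\sum_it_i|\xi+m_i|^2}d\xi\\
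 =2i\,(p\wedge q)\Bigl(\frac\pi t\Bigr)^{n/2}\frac{t_1t_2t_3}t\,e^{-\Lambda},
\end{multline*}
where $\Lambda=(t_1t_2|p|^2+t_2t_3|q|^2+t_1t_3|p+q|^2)/t$. Taking the part of
degree $n-2$ replaces $e^{-\Lambda}$ by $(-\Lambda)^{n/2-2}/(n/2-2)!$. This
has constant sign, so the remaining integral against $e^{-t}dt_1dt_2dt_3$ is
not zero.

For the two choices of $(p,q)$ the function $\Lambda$ is the same, while
$p\wedge q=\pm1$. Hence the coefficient of $\mu\eps_1\eps_2$ in
$\cQ_{\cE,k^2P}$ is a nonzero multiple of $[U^{e_1},U^{e_2}]$. Since
$\theta_{12}\notin\Z$, this is not a scalar.\qed

\end{document}
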